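\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator{\Ael}{Ael}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sone}{\mathbb S}
\newcommand{\Chat}{\widehat{\mathbb C}}

\begin{document}

\title[The quotient Bers embedding]{A direct proof of the injectivity of the quotient Bers embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzaki proved that the Bers embedding identifies the cosets of the $p$-integrable Teichm\"uller space, and those of the Teichm\"uller space of circle diffeomorphisms with H\"older continuous derivative, with slices by parallel affine subspaces. We give a short proof. Any two points of the Teichm\"uller space are related by an explicit Beltrami coefficient that is bounded everywhere by a local average of the difference of their Schwarzian derivatives. This difference need not be small or vanish at the boundary, and injectivity of the quotient Bers embeddings can be read off from the bound. The proof also extends the integrable case to all $p\geq1$ and all Fuchsian groups.
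\end{abstract}

\maketitle

\section{Introduction}\label{1}

The universal Teichm\"uller space $T$ is a group, and the Bers embedding $\beta$ realizes it as a domain in a Banach space $B(\D^*)$ of holomorphic quadratic differentials. Suppose that a subgroup $T'$ of $T$ corresponds to a linear subspace $B'$. One may ask whether the right translates of $T'$ correspond to the affine translates of $B'$, that is, whether
\begin{equation}\label{problem}
\beta(T'\ast\tau)=\beta(T)\cap\{B'+\beta(\tau)\}\qquad(\tau\in T).
\end{equation}
The inclusion $\subset$ says that $\beta$ descends to the quotient spaces, and $\supset$ says that the resulting quotient Bers embedding is injective. For the little Teichm\"uller space $T_0$, the first is due to Gardiner and Sullivan \cite{GS} and the second to Kahn (see \cite[Section 16.8]{GL}). Earle, Markovic and Saric \cite{EMS} treated arbitrary Riemann surfaces.

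Matsuzaki \cite{M1} established \eqref{problem} for the $p$-integrable Teichm\"uller space $T^p$ with $p\geq2$, also in the presence of a Fuchsian group satisfying the Lehner condition, and for the Teichm\"uller space $T_0^{>0}$ of circle diffeomorphisms with H\"older continuous derivative. For $T^2$, the inclusion $\subset$ goes back to Takhtajan and Teo \cite{TT}. The proof of injectivity in \cite{M1} starts from the theorem for $T_0$, which supplies an asymptotically conformal map. This is factored into a map with compactly supported dilatation and a map with small dilatation. The first factor is controlled by the inclusion $\subset$, and the second is replaced using the local section of the Bers projection due to Ahlfors \cite{Ah1} and Earle and Nag \cite{EN}. The same scheme is used for the VMO Teichm\"uller space in \cite{WM1}.

In this paper, we write down the required Beltrami coefficient in one step. We need neither the theorem for $T_0$, nor the local section, nor a factorization, and the two inclusions are proved independently. A quasiconformal extension of a conformal map can be encoded by a function $a$ in such a way that its dilatation is an affine function of the Schwarzian derivative. Given two conformal maps, we extend the second by using the function $a$ of the first where the two Schwarzian derivatives are close, and its own function $a$ elsewhere. A cut-off function joins the two choices. The outcome is the pointwise estimate of Theorem \ref{principle}.

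The encoding is due to Ahlfors \cite{Ah1,Ah3}. The idea of applying such a formula only where the Schwarzian derivative is small occurs in Becker \cite{Be}, for the disk and a collar of its boundary. We compare two barycentric extensions by a normal family argument, as in \cite{DE,EMS}. What we add is the interpolation, which turns this qualitative comparison into a linear estimate valid everywhere. For the inclusion $\subset$, we use an $L^1$ variant of an inequality of Astala and Zinsmeister \cite{AZ}, obtained from the standard $L^2$ estimate for the Beltrami equation.

Both estimates are proved in Section \ref{3}. The main theorems of \cite{M1} are deduced in Sections \ref{4} and \ref{5}, and their refinements for H\"older exponents in Section \ref{6}. In the integrable case we allow every $p\geq1$ and impose no condition on the group. At the base point $\tau=[\mathrm{id}]$, this case was studied by Cui \cite{Cui} and Guo \cite{Guo} for $p\geq 2$, by Yanagishita \cite{Yan} under the Lehner condition, and by Wei and Matsuzaki \cite{WM2} for $p\geq1$ and the trivial group. These results are not used.

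\section{Preliminaries}\label{2}

Let $\D$ be the unit disk, $\Sone=\partial\D$, $\D^*=\Chat-\overline\D$, and $z^*=1/\bar z$. We write $dm$ for Euclidean area. On a simply connected hyperbolic domain, $\rho$ is the hyperbolic density of curvature $-1$, $dA=\rho^2dm$, $d_h$ is the hyperbolic distance, and $U(z,r)$ is the open hyperbolic disk with center $z$ and radius $r$.

Let $\Bel(\D)$ be the open unit ball of $L^\infty(\D)$. For $\mu\in\Bel(\D)$, let $f^\mu$ be the quasiconformal self-map of $\D$ with dilatation $\mu$ fixing $1,i,-1$, extended to $\Chat$ by reflection. Let $f_\mu$ be a quasiconformal self-map of $\Chat$ fixing $\infty$, with dilatation $\mu$ on $\D$ and $0$ on $\D^*$. The group law on $\Bel(\D)$ is given by $f^{\mu\ast\nu}=f^\mu\circ f^\nu$, and the chain rule reads
\begin{equation}\label{chain}
|(\nu'\ast\nu^{-1})\circ f^\nu|=\left|\frac{\nu'-\nu}{1-\bar\nu\nu'}\right|.
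\end{equation}
The projection $\pi(\mu)=f^\mu|_{\Sone}$ is a homomorphism onto $T$. As in \cite{M1}, we put $r_\nu(\mu)=\mu\ast\nu^{-1}$ and $R_\tau(\tau')=\tau'\ast\tau^{-1}$.

The Schwarzian derivative $\Phi(\mu)=S_{f_\mu|_{\D^*}}$ lies in the Banach space $B(\D^*)$ of holomorphic quadratic differentials $\varphi$ with $\rho^{-2}|\varphi|$ bounded. The Bers embedding is defined by $\beta\circ\pi=\Phi$. In particular, $\Phi(\mu\ast\nu)$ depends only on $\pi(\mu)$ and $\pi(\nu)$.

A M\"obius transformation $\gamma$ of $\D$ acts by $\gamma^*\mu=(\mu\circ\gamma)\overline{\gamma'}/\gamma'$ and $\gamma^*\varphi=(\varphi\circ\gamma)\gamma'^2$, and $\Phi$ is equivariant. For a Fuchsian group $\Gamma$, the invariant elements form $\Bel(\D/\Gamma)$ and $B(\D^*\!/\Gamma)$. The map $\beta$ is a homeomorphism of $T(\D/\Gamma)=\pi(\Bel(\D/\Gamma))$ onto an open subset of $B(\D^*\!/\Gamma)$; see \cite{Leh}. The topological part of this statement is needed only for Corollaries \ref{cor1} and \ref{cor2}. For $\nu\in\Bel(\D/\Gamma)$, the Fuchsian group $\Gamma^\nu=f^\nu\Gamma(f^\nu)^{-1}$ depends only on $\tau=\pi(\nu)$, and is also written $\Gamma^\tau$. The coefficient $\mu\ast\nu$ is $\Gamma$-invariant exactly when $\mu$ is $\Gamma^\nu$-invariant.

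We use three textbook facts \cite{AIM,LV}.
\begin{enumerate}
\item[(Q1)] The $K$-quasiconformal self-maps of $\Chat$ fixing three given points form a compact family under uniform convergence. If the dilatations of a sequence in this family converge a.e.\ to $\mu$, then the maps converge to the one with dilatation $\mu$.
\item[(Q2)] If $f$ is a quasiconformal self-map of $\C$ with dilatation $\mu$, then every continuous $W^{1,2}_{\rm loc}$ solution $G:\C\to\C$ of $\bar\partial G=\mu\,\partial G$ is $H\circ f$ with $H$ entire.
\item[(Q3)] A $K$-quasiconformal self-map of $\Chat$ and its inverse are quasisymmetric and $1/K$-H\"older continuous in the spherical metric.
\end{enumerate}
The only other tool is the barycentric extension of Douady and Earle \cite[Theorems 1, 2 and Proposition 2]{DE}.

\begin{theorem}\label{DE}
Every orientation-preserving homeomorphism $h$ of $\Sone$ extends to a homeomorphism $e(h)$ of $\overline\D$, which is a smooth diffeomorphism of $\D$, with the following properties.
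\begin{enumerate}
\item $e(\gamma_1\circ h\circ\gamma_2)=\gamma_1\circ e(h)\circ\gamma_2$ for M\"obius transformations $\gamma_1,\gamma_2$ of $\D$.
\item If $h_n\to h$ uniformly, then $e(h_n)\to e(h)$ in $C^1_{\rm loc}(\D)$.
\item If $h$ is quasisymmetric, then $e(h)$ is quasiconformal and bi-Lipschitz in the hyperbolic metric.
\end{enumerate}
\end{theorem}

For $\psi=\Phi(\mu)$, let $\nu_\psi$ be the dilatation of $e(f^\mu|_{\Sone})$. Then $\Phi(\nu_\psi)=\psi$ and $\nu_{\gamma^*\psi}=\gamma^*\nu_\psi$.

\section{Two pointwise estimates}\label{3}

The following theorem gives the inclusion $\supset$ in all the cases we consider. We fix $k<1$ and set $\mathcal K=\{\Phi(\mu)\mid\Vert\mu\Vert_\infty\leq k\}$. Any two points of $\beta(T)$ lie in such a set.

\begin{theorem}\label{principle}
Let $\psi$ and $\psi+\varphi$ belong to $\mathcal K$, and let $\nu=\nu_\psi$. There is $\mu\in\Bel(\D)$ such that $\Phi(\mu\ast\nu)=\psi+\varphi$ and
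\begin{equation}\label{key}
|\mu(f^\nu(z))|\leq C\int_{U(z^*,2)}|\varphi|\,dm\qquad(\text{a.e. }z\in\D),
\end{equation}
where $C$ depends only on $k$. If $\psi$ and $\varphi$ are $\Gamma$-invariant, then $\mu$ is $\Gamma^\nu$-invariant.
\end{theorem}

The statement is M\"obius invariant. Until the end of its proof, we replace $\D$, $\D^*$ and $z^*$ by the upper half-plane $\HH$, the lower half-plane $\HH^*$ and $\bar z$. We write $z=x+iy$, and normalize $f^\mu$ and $f_\mu$ to fix $0,1,\infty$.

We begin with Ahlfors' formula. Let $f:\HH^*\to\C$ be conformal with $S_f=\psi$, and let $a$ be a locally Lipschitz function on $\HH$. Put
\begin{equation}\label{extension}
G(z)=f(\bar z)+\frac{f'(\bar z)}{b(z)},\qquad b(z)=a(z)-\frac{f''(\bar z)}{2f'(\bar z)}.
\end{equation}
Where $b\neq0$, differentiation gives
$$
\partial G=-\frac{f'(\bar z)}{b^2}\,\partial a,\qquad
\bar\partial G=-\frac{f'(\bar z)}{b^2}\Bigl(\bar\partial a-a^2-\tfrac12\psi(\bar z)\Bigr).
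$$
Thus, where also $\partial a\ne0$, the dilatation of $G$ is
\begin{equation}\label{dilatation}
\omega(\psi,a)=\frac{\bar\partial a-a^2-\frac12\psi(\bar z)}{\partial a}.
\end{equation}

For $\psi\in\mathcal K$, let $F_\psi=f_{\nu_\psi}$. If $\psi=\Phi(\mu)$, then
\begin{equation}\label{Fpsi}
F_\psi=f_\mu\ \text{ on }\HH^*,\qquad
F_\psi=\bigl(f_\mu\circ(f^\mu)^{-1}\bigr)\circ e(f^\mu|_{\widehat{\mathbb R}})\ \text{ on }\HH,
\end{equation}
and the map in parentheses is conformal on $\HH$. So $F_\psi|_\HH$ is an orientation-preserving diffeomorphism onto its image. It has the form \eqref{extension}, with $f=F_\psi|_{\HH^*}$ and the smooth functions
$$
b_\psi(z)=\frac{F_\psi'(\bar z)}{F_\psi(z)-F_\psi(\bar z)}\neq0,\qquad
a_\psi(z)=b_\psi(z)+\frac{F_\psi''(\bar z)}{2F_\psi'(\bar z)}.
$$
Hence $\partial a_\psi\neq0$, $\nu_\psi=\omega(\psi,a_\psi)$, and $|\nu_\psi|<1$ at every point. We write $|\nabla u|=|\partial u|+|\bar\partial u|$.

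\begin{lemma}\label{compact}
There are $c>0$ and $k_1<1$ such that, on $\HH$,
$$
y|a_\psi|\leq1/c,\qquad y|b_\psi|\geq c,\qquad y^2|\partial a_\psi|\geq c,\qquad|\nu_\psi|\leq k_1
$$
for all $\psi\in\mathcal K$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\psi_1,\psi_2\in\mathcal K$ and $\int_{U(\bar z,1)}|\psi_1-\psi_2|\,dm<\delta$, then at $z$
$$
y|a_{\psi_1}-a_{\psi_2}|+y^2|\nabla(a_{\psi_1}-a_{\psi_2})|\leq\varepsilon.
$$
\end{lemma}

\begin{proof}
For $\gamma(t)=x+yt$, the map $F_{\gamma^*\psi}$ is $F_\psi\circ\gamma$ followed by an affine map. Therefore $a_{\gamma^*\psi}=y\,a_\psi\circ\gamma$, and likewise for $b$. As $\gamma^*\mathcal K=\mathcal K$, it suffices to consider $z=i$.

Give $\mathcal K$ the topology of locally uniform convergence. Let $\Vert\mu_n\Vert_\infty\leq k$. By (Q1), along a subsequence $f^{\mu_n}\to f^\mu$ for some $\mu$ with $\Vert\mu\Vert_\infty\leq k$, and $f_{\mu_n}$ converges to a quasiconformal map $f$. Both $f|_{\HH^*}$ and $f\circ(f^\mu)^{-1}|_\HH$ are conformal, being limits of conformal maps, so $f=f_\mu$. Thus $\Phi(\mu_n)\to\Phi(\mu)$. By \eqref{Fpsi} and Theorem \ref{DE} (2), $F_{\Phi(\mu_n)}\to F_{\Phi(\mu)}$ in $C^1_{\rm loc}(\HH)$ as well as locally uniformly on $\HH^*$.

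It follows that $\mathcal K$ is compact, and that $a_\psi$, $\partial a_\psi$, $\bar\partial a_\psi$, $b_\psi$ and $\nu_\psi$, evaluated at $i$, are continuous functions of $\psi$. This gives $c$ and $k_1$. By the identity theorem, $\int_{U(-i,1)}|\psi_1-\psi_2|\,dm$ is a metric on $\mathcal K$. It is continuous, so by compactness it defines the topology of $\mathcal K$. The second assertion is uniform continuity in this metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
Put $\psi_1=\psi$ and $\psi_2=\psi+\varphi$, and write $F_j,a_j,b_j,\nu_j$ for the objects attached to $\psi_j$. Fix $\varepsilon\in(0,c)$ so small that
$$
k_2=\frac{k_1c+\varepsilon+2\varepsilon/c+\varepsilon^2}{c-\varepsilon}<1,
$$
and take $\delta$ from Lemma \ref{compact}. Let $Z$ be the open set of $z\in\HH$ with $\int_{U(\bar z,1)}|\varphi|\,dm<\delta$. For an open subset $V$ of $Z$, define
$$
\chi_V(z)=\min\{1,d_h(z,\HH-V)\},\qquad
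a_V=\chi_Va_1+(1-\chi_V)a_2,\qquad
\nu_V=\omega(\psi_2,a_V),
$$
with $\chi_\HH=1$. We show that $\mu=\nu_Z\ast\nu^{-1}$ has the required properties.

\smallskip\noindent
{\it Step 1: $\Vert\nu_V\Vert_\infty\leq k_2$.}
The function $u=a_V-a_2=\chi_V(a_1-a_2)$ vanishes outside $V$, and $|\nabla\chi_V|\leq1/y$. By Lemma \ref{compact}, $y|u|\leq\varepsilon$ and $y^2|\nabla u|\leq\varepsilon$ a.e. Formula \eqref{dilatation} gives
$$
\nu_V=\frac{\nu_2\,\partial a_2+\bar\partial u-2a_2u-u^2}{\partial a_2+\partial u},
$$
and the bounds of the lemma yield $|\nu_V|\leq k_2$. Also $y|b_2+u|\geq c-\varepsilon>0$. Hence the map $G_V$ given by \eqref{extension} with $f=F_2|_{\HH^*}$ and $a=a_V$ is locally Lipschitz on $\HH$, with dilatation $\nu_V$.

\smallskip\noindent
{\it Step 2: $\Phi(\nu_Z)=\psi_2$.}
Suppose first that $V$ is relatively compact in $\HH$. Since $G_V=F_2$ on $\HH-V$, we can extend $G_V$ to $\C$ by $F_2$. By (Q2), $G_V=H\circ f_{\nu_V}$ with $H$ entire. As $H$ is injective near $\infty$, it is affine. Thus $\Phi(\nu_V)=\psi_2$. Now take $V_n=Z\cap U(i,n)$. Then $\nu_{V_n}=\nu_Z$ on $U(i,n-1)$, and (Q1) gives $\Phi(\nu_Z)=\psi_2$.

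\smallskip\noindent
{\it Step 3: the estimate.}
Let $I(z)=\int_{U(\bar z,2)}|\varphi|\,dm$. Where $I\geq\delta$, we have $|\mu\circ f^\nu|<1\leq I/\delta$. If $I(z)<\delta$, then $U(z,1)\subset Z$, so $\chi_Z(z)=1$. On the open set $\{I<\delta\}$ we therefore have $a_Z=a_1$, and
$$
\nu_Z-\nu_1=\omega(\psi_2,a_1)-\omega(\psi_1,a_1)=-\frac{\varphi(\bar z)}{2\,\partial a_1}.
$$
By \eqref{chain}, $|\mu(f^\nu(z))|\leq y^2|\varphi(\bar z)|/(2c(1-k_1))$ there. The mean value inequality on the Euclidean disk with center $\bar z$ and radius $y/2$ gives $y^2|\varphi(\bar z)|\leq(4/\pi)I(z)$. This proves \eqref{key}.

\smallskip\noindent
{\it Step 4: invariance.}
Let $M_{j,z}$ be the M\"obius transformation that agrees with $F_j$ to second order at $\bar z$. Then \eqref{extension} says that
$$
F_j(z)=M_{j,z}(\bar z+1/a_j(z)),\qquad G_Z(z)=M_{2,z}(\bar z+1/a_Z(z)).
$$
The M\"obius map $t\mapsto M_{2,z}(\bar z+1/t)$ sends $\infty$ to $F_2(\bar z)$. So $G_Z(z)$ is the mean of $M_{2,z}M_{1,z}^{-1}F_1(z)$ and $F_2(z)$, with weights $\chi_Z(z)$ and $1-\chi_Z(z)$, in the affine plane $\Chat-\{F_2(\bar z)\}$. If $\gamma^*\psi_j=\psi_j$ for $j=1,2$, then $F_j\circ\gamma=\sigma_j\circ F_j$ for M\"obius transformations $\sigma_j$. Moreover $M_{j,\gamma(z)}=\sigma_jM_{j,z}\gamma^{-1}$ and $\chi_Z\circ\gamma=\chi_Z$. The description of $G_Z$ shows that $G_Z\circ\gamma=\sigma_2\circ G_Z$, whence $\gamma^*\nu_Z=\nu_Z$.
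\end{proof}

If $\rho^{-2}|\varphi|$ vanishes at the boundary, then so does $\mu$ by \eqref{key}. Thus Kahn's theorem is a special case.

We return to the disk and turn to the estimate for the inclusion $\subset$. For $\mu,\nu\in\Bel(\D)$, set
$$
\Omega=f_\nu(\D),\qquad\Omega^*=f_\nu(\D^*),\qquad g=f^\nu\circ f_\nu^{-1},\qquad F=f_{\mu\ast\nu}\circ f_\nu^{-1}.
$$
Then $\Omega$ is bounded and $g:\Omega\to\D$ is conformal. The map $F$ is conformal on $\Omega^*$, and its dilatation on $\Omega$ has modulus $|\mu\circ g|$. By the chain rule for Schwarzian derivatives,
\begin{equation}\label{cocycle}
\rho_{\D^*}^{-2}\,|\Phi(\mu\ast\nu)-\Phi(\nu)|=\bigl(\rho_{\Omega^*}^{-2}|S_F|\bigr)\circ f_\nu.
\end{equation}

\begin{proposition}\label{forward}
For every $\zeta\in\Omega^*\cap\C$,
$$
|S_F(\zeta)|\leq\frac{6}{\pi(1-\Vert\mu\Vert_\infty)}\int_\Omega\frac{|\mu(g(w))|}{|w-\zeta|^4}\,dm(w).
$$
\end{proposition}

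\begin{proof}
Choose a M\"obius transformation $\sigma$ so that $W(t)=\sigma\circ F(\zeta+1/t)$ has the expansion $t+\lambda/t+\cdots$ at $\infty$. Then $S_F(\zeta)=-6\lambda$. The dilatation $\eta$ of $W$ has compact support, and the integral in the statement is $\Vert\eta\Vert_1$; norms in this proof are Euclidean. Put $q=\Vert\mu\Vert_\infty$. Green's formula gives $\pi\lambda=\int\bar\partial W\,dm$ and $\Vert\partial W-1\Vert_2=\Vert\bar\partial W\Vert_2$. From $\bar\partial W=\eta+\eta(\partial W-1)$ we obtain first $\Vert\bar\partial W\Vert_2\leq\Vert\eta\Vert_2/(1-q)$, and then
$$
\pi|\lambda|\leq\Vert\eta\Vert_1+\frac{\Vert\eta\Vert_2^2}{1-q}\leq\frac{\Vert\eta\Vert_1}{1-q}.
$$
\end{proof}

\section{Integrable Teichm\"uller spaces}\label{4}

Let $p\geq1$, and let $\Gamma$ be any Fuchsian group, possibly trivial. We define
\begin{align*}
\Ael^p(\D/\Gamma)&=\{\mu\in\Bel(\D/\Gamma)\mid|\mu|\in L^p(\D/\Gamma,dA)\},\\
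A^p(\D^*\!/\Gamma)&=\{\varphi\in B(\D^*\!/\Gamma)\mid\rho^{-2}|\varphi|\in L^p(\D^*\!/\Gamma,dA)\},
\end{align*}
and $T^p(\D/\Gamma)=\pi(\Ael^p(\D/\Gamma))$. For the trivial group, this is $T^p$.

We recall Schur's test in the form we need. Let $\Gamma$ act on two hyperbolic planes $X$ and $Y$ as a Fuchsian group. Let $\kappa\geq0$ be a kernel on $X\times Y$ that is invariant under the diagonal action and has integral at most $M$ in each variable. If $v\geq0$ is invariant on $X$ and $u=\int_X\kappa v\,dA$, then
\begin{equation}\label{schur}
\Vert u\Vert_{L^p(Y/\Gamma)}\leq M\Vert v\Vert_{L^p(X/\Gamma)}.
\end{equation}
Indeed, $u^p\leq M^{p-1}\int_X\kappa v^p\,dA$ by H\"older's inequality. By invariance, the integral of $\kappa v^p$ over $X\times(Y/\Gamma)$ equals that over $(X/\Gamma)\times Y$, which is at most $M\int_{X/\Gamma}v^p\,dA$.

The next theorem contains Theorems 4.1 and 4.2 of \cite{M1}. In the latter, the group on the left side is written $\Gamma$; it has to be read as $\Gamma^\nu$ for $\mu\ast\nu$ to be $\Gamma$-invariant.

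\begin{theorem}\label{integrable}
If $\nu\in\Bel(\D/\Gamma)$ and $\psi=\Phi(\nu)$, then
$$
\Phi\circ r_\nu^{-1}(\Ael^p(\D/\Gamma^\nu))=\beta(T(\D/\Gamma))\cap\{A^p(\D^*\!/\Gamma)+\psi\}.
$$
Equivalently, for all $\tau\in T(\D/\Gamma)$,
$$
\beta\circ R_\tau^{-1}(T^p(\D/\Gamma^\tau))=\beta(T(\D/\Gamma))\cap\{A^p(\D^*\!/\Gamma)+\beta(\tau)\}.
$$
\end{theorem}

\begin{proof}
Both sides depend only on $\pi(\nu)$, so we take $\nu=\nu_\psi$.

For $\subset$, let $\mu\in\Ael^p(\D/\Gamma^\nu)$. Then $\mu\ast\nu\in\Bel(\D/\Gamma)$. On $\Omega\times\Omega^*$ consider
$$
\kappa(w,\zeta)=\frac{4}{\pi\,\rho_\Omega^2(w)\,\rho_{\Omega^*}^2(\zeta)\,|w-\zeta|^4},
$$
which is invariant under the M\"obius group $f_\nu\Gamma f_\nu^{-1}$. The integral $\int_\Omega|w-\zeta|^{-4}dm(w)$ is the area of the image of $\Omega$ under $w\mapsto1/(w-\zeta)$. By the area theorem for the Riemann map of $\Omega^*$ centered at $\zeta$, this area is at most $\pi\rho_{\Omega^*}^2(\zeta)/4$. Hence $\kappa$ has integral at most $1$ in $w$, and by symmetry also in $\zeta$. Proposition \ref{forward} says that
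$$
\rho_{\Omega^*}^{-2}|S_F|\leq\frac{3}{2(1-\Vert\mu\Vert_\infty)}\int_\Omega\kappa\,|\mu\circ g|\,dA.
$$
Since $g$ and $f_\nu|_{\D^*}$ are hyperbolic isometries, \eqref{cocycle} and \eqref{schur} show that $\Phi(\mu\ast\nu)-\psi\in A^p(\D^*\!/\Gamma)$.

For $\supset$, let $\varphi\in A^p(\D^*\!/\Gamma)$ with $\psi+\varphi\in\beta(T)$, and take $\mu\in\Bel(\D/\Gamma^\nu)$ from Theorem \ref{principle}. Apply \eqref{schur} to $v=\rho^{-2}|\varphi|$, with the indicator function of $\{d_h(\zeta,z^*)<2\}$ on $\D^*\times\D$ as kernel. By \eqref{key}, $|\mu\circ f^\nu|\in L^p(\D/\Gamma,dA)$. As $f^\nu$ is hyperbolically bi-Lipschitz on $\D$, we conclude that $\mu\in\Ael^p(\D/\Gamma^\nu)$.
\end{proof}

In particular, the sets $R_\tau^{-1}(T^p(\D/\Gamma^\tau))$ partition $T(\D/\Gamma)$. We denote the quotient by $T^p(\D/\Gamma)\backslash T(\D/\Gamma)$; for the trivial group it is the coset space $T^p\backslash T$. All quotients carry the quotient topology.

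\begin{corollary}\label{cor1}
The Bers embedding induces a homeomorphism of the space $T^p(\D/\Gamma)\backslash T(\D/\Gamma)$ onto an open subset of $A^p(\D^*\!/\Gamma)\backslash B(\D^*\!/\Gamma)$.
\end{corollary}

\begin{proof}
The composition of $\beta$ with the linear quotient map is continuous and open. By Theorem \ref{integrable}, its fibers are the sets of the partition.
\end{proof}

\section{Circle diffeomorphisms with H\"older continuous derivative}\label{5}

For $\alpha\in(0,1)$, let $\Bel_0^\alpha(\D)$ consist of the $\mu\in\Bel(\D)$ with $\rho^\alpha|\mu|$ essentially bounded, and $B_0^\alpha(\D^*)$ of the $\varphi\in B(\D^*)$ with $\rho^{\alpha-2}|\varphi|$ bounded. Put $T_0^\alpha=\pi(\Bel_0^\alpha(\D))$. This is the group of normalized $C^{1+\alpha}$ diffeomorphisms of $\Sone$ (see \cite{M2}), a fact needed only to interpret the results. A superscript $>\alpha$, where $\alpha\in[0,1)$, denotes the union over all exponents in $(\alpha,1)$.

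Let $f$ be $f^\nu$ or $f_\nu$. For $z$ near $\Sone$, put $r=||z|-1|$, $\xi=z/|z|$ and $d_f(z)=\dist(f(z),f(\Sone))$. We say that $\nu$ has \emph{exponent} $\theta\in(0,1]$ if, for both maps and all $z$ near $\Sone$,
$$
C^{-1}r^{1/\theta}\leq d_f(z)\leq Cr^\theta.
$$
Here and below, $C$ denotes constants independent of the points involved. By the H\"older continuity in (Q3), every $\nu$ has some exponent. By quasisymmetry,
\begin{equation}\label{qs}
d_f(z)\asymp|f(z)-f(\xi)|\asymp|f(\xi e^{ir})-f(\xi)|,
\end{equation}
so having exponent $\theta$ depends only on $\pi(\nu)$.

\begin{lemma}\label{holder}
Suppose that $\nu$ has exponent $\theta$, and let $\psi=\Phi(\nu)$.
\begin{enumerate}
\item If $\mu\in\Bel_0^\alpha(\D)$, then $\Phi(\mu\ast\nu)-\psi\in B_0^{\alpha\theta^3}(\D^*)$.
\item If $\varphi\in B_0^\alpha(\D^*)$ and $\psi+\varphi\in\beta(T)$, then $\psi+\varphi=\Phi(\mu\ast\nu)$ for some $\mu\in\Bel_0^{\alpha\theta}(\D)$.
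\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $1-|g(w)|\leq C\dist(w,\partial\Omega)^{\theta^2}$ on $\Omega$. With $s=\alpha\theta^2$, this gives $|\mu(g(w))|\leq C|w-\zeta|^s$ for all $\zeta\in\Omega^*$. Let $\zeta=f_\nu(z)$ with $z\in\D^*$ near $\Sone$, and let $d=\dist(\zeta,\partial\Omega)$. By Proposition \ref{forward},
$$
|S_F(\zeta)|\leq C\int_{|w-\zeta|\geq d}|w-\zeta|^{s-4}dm(w)\leq Cd^{\,s-2}.
$$
The Koebe theorem gives $\rho_{\Omega^*}^{-1}(\zeta)\leq Cd$ near $\partial\Omega$. So \eqref{cocycle} is at most $Cd^{\,s}\leq C(|z|-1)^{s\theta}$ at $z$.

(2) We may take $\nu=\nu_\psi$, and then $\mu$ from Theorem \ref{principle}. For $z\in\D$ near $\Sone$, we have $|\zeta|-1\asymp1-|z|$ for $\zeta\in U(z^*,2)$. Hence \eqref{key} gives
$$
|\mu(f^\nu(z))|\leq C(1-|z|)^\alpha\leq C(1-|f^\nu(z)|)^{\alpha\theta}.
$$
\end{proof}

Since every $\nu$ has an exponent, the lemma proves the other main theorem of \cite{M1}, which is Theorem 5.3 there.

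\begin{theorem}\label{diffeo}
If $\nu\in\Bel(\D)$ and $\psi=\Phi(\nu)$, then
$$
\Phi\circ r_\nu^{-1}(\Bel_0^{>0}(\D))=\beta(T)\cap\{B_0^{>0}(\D^*)+\psi\}.
$$
Equivalently, $\beta\circ R_\tau^{-1}(T_0^{>0})=\beta(T)\cap\{B_0^{>0}(\D^*)+\beta(\tau)\}$ for all $\tau\in T$.
\end{theorem}

The proof of Corollary \ref{cor1} now applies without change.

\begin{corollary}\label{cor2}
The Bers embedding induces a homeomorphism of $T_0^{>0}\backslash T$ onto an open subset of $B_0^{>0}(\D^*)\backslash B(\D^*)$.
\end{corollary}

\section{Foliations of smaller Teichm\"uller spaces}\label{6}

Lemma \ref{holder} loses less when the base point is more regular. This yields Theorems 6.2 and 6.3 of \cite{M1}. Let $\Bel_0(\D)$ consist of the coefficients vanishing at the boundary, so that $T_0=\pi(\Bel_0(\D))$.

\begin{theorem}\label{strata}
Let $\psi=\Phi(\nu)$.
\begin{enumerate}
\item If $\nu\in\Bel_0(\D)$ and $\alpha\in[0,1)$, then
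$$
\Phi\circ r_\nu^{-1}(\Bel_0^{>\alpha}(\D))=\beta(T_0)\cap\{B_0^{>\alpha}(\D^*)+\psi\}.
$$
\item If $\nu\in\Bel_0^{>0}(\D)$ and $\alpha\in(0,1)$, then
$$
\Phi\circ r_\nu^{-1}(\Bel_0^{\alpha}(\D))=\beta(T_0^{>0})\cap\{B_0^{\alpha}(\D^*)+\psi\}.
$$
\end{enumerate}
Both identities also hold with $\beta(T)$ as the first set on the right.
\end{theorem}

\begin{proof}
Let $f$, $z$, $r$ and $\xi$ be as in Section \ref{5}, and let $K(t)$ be the maximal dilatation of $f$ on the $t$-neighborhood of $\Sone$. Fix a small $r_0>0$. For $r<r_0$, let $\ell$ be the modulus of the image under $f$ of the ring $\{w\mid r<|w-\xi|<r_0\}$, normalized so that the ring itself has modulus $\log(r_0/r)$. The length--area inequalities for the concentric circles and for the radii give
$$
\int_r^{r_0}\frac{dt}{K(t)\,t}\leq\ell\leq\int_r^{r_0}\frac{K(t)\,dt}{t}
$$
(see \cite[Chapter V, \S6]{LV}). By quasisymmetry and \eqref{qs}, $\ell=-\log d_f(z)+O(1)$.

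In case (1), $K(t)\to1$ as $t\to0$, so $\nu$ has every exponent $\theta<1$. In case (2), $K(t)-1$ is bounded by a constant times a positive power of $t$, so $\nu$ has exponent $1$. Lemma \ref{holder} now gives both identities with $\beta(T)$ on the right. Finally, $|\mu\ast\nu|\leq|\nu|+|\mu\circ f^\nu|$. Hence the left side lies in $\beta(T_0)$ in case (1), and in $\beta(T_0^{>0})$ in case (2).
\end{proof}

\end{document}
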